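# A short proof of almost sure global well-posedness for the Wick-ordered cubic NLS with a potential on $\mathbb T^2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Lindstrom's theorem on the defocusing Wick-ordered cubic Schrödinger equation on $\mathbb T^2$ with a potential $V$ and Gaussian data of covariance $(-\Delta+V)^{-1}$. The theorem asserts global existence, uniqueness, nonlinear smoothing, and convergence of the truncated solutions at a polynomial rate. We use no information about the eigenfunctions of $-\Delta+V$, and we do not assume Bourgain's estimates for constant $V$. The proof gives smoothing in $H^s$ for every $s<1/2$.

## 1. Introduction

Give $\mathbb T^2=(\mathbb R/2\pi\mathbb Z)^2$ its normalised measure. Write $\|\cdot\|_s$ for the $H^s$ norm, $P_N$ for the Fourier projection to $|n|\le N$ (with $P_\infty=1$), and $S(t)=e^{-it\Delta}$. Let $V$ be real, and assume
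$$\sum_k\langle k\rangle^{1/2}|\hat V(k)|<\infty,\qquad A:=-\Delta+V>0. \tag{1.1}$$
The first condition holds if $V\in H^r$ for some $r>3/2$. It makes multiplication by $V$ bounded on $H^s$ for $|s|\le1/2$.

The initial datum is $\phi=\sum_j g_j\lambda_j^{-1/2}e_j$. Here $(e_j)$ is an orthonormal eigenbasis of $A$ with eigenvalues $\lambda_j$, and the $g_j$ are independent standard complex Gaussians. Put
$$\phi_N=P_N\phi,\qquad a_N=\mathbb E\|\phi_N\|_0^2,\qquad c_N=\|\phi_N\|_0^2-a_N .$$
We study
$$(i\partial_t+A)u=-:\!|u|^2u\!:\,,\qquad u(0)=\phi,\qquad :\!|u|^2u\!:\ =\lim_{N\to\infty}(|P_Nu|^2-2a_N)P_Nu. \tag{1.2}$$
A *solution* is a function $u\in C_tH^{-1/2}$ for which the limit exists and the equation holds, both in the sense of distributions. The truncated equation is the ODE on $P_NL^2$
$$(i\partial_t+P_NA)u^N=-P_N\big[(|u^N|^2-2a_N)u^N\big],\qquad u^N(0)=\phi_N. \tag{1.3}$$
It conserves $\|u^N\|_0$, so its solutions are global. For a compact interval $J$, the Bourgain space $X^{s,b}(J)$ consists of the $u$ with $S(-t)u\in H^b(J;H^s)$.

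**Theorem.** *Let $0<s<1/2$ and $\alpha=\frac12\min(\frac s3,\frac12-s)$. There is $b=b(s)>1/2$ such that, for every $V$ satisfying (1.1), the following hold almost surely.*

1. *The sequence $c_N$ has a finite limit $c$.*
2. *Problem (1.2) has a global solution $u$ such that $U:=u-e^{2ict}e^{itA}\phi$ lies in $X^{s,b}(J)\subset C(J;H^s)$ for every compact interval $J\ni0$. On each such $J$ it is the only solution in this class.*
3. *Put $U^N=u^N-e^{2ic_Nt}e^{itA}\phi_N$. For every $T>0$,*
$$\sup_{N\in\mathbb N}\ N^{\alpha}\sup_{|t|\le T}\|U^N(t)-U(t)\|_s<\infty .$$

*In particular, given $\kappa,T>0$, the supremum in 3 is at most a constant $C(V,s,\kappa,T)$ outside an event of probability less than $\kappa$.*

### Previous results

For constant $V$, global existence, smoothing and convergence are due to Bourgain [B96]. Oh and Wang [OW] streamlined his local theory using the random tensor estimate of Deng, Nahmod and Yue [DNY].

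The result with a potential is Theorem 1 of Lindstrom [L], stated for $V\in H^{2+}$, dyadic $N$, and some $s,\alpha>0$. That proof, the only one I know of, approximately block-diagonalises $A$ along a cluster decomposition of $\mathbb Z^2$. It then estimates the resulting eigenfunctions, adapts Bourgain's counting lemmas to them, and treats more than twenty types of interaction.

The displayed statement in [L] has some misprints. We take the defocusing sign from its equation (1.1), and the phases and propagator in $U^N$ and $U$ from its Corollary 4.2. Since [L] treats the truncated equation as a finite-dimensional ODE, we have projected $Vu^N$ in (1.3). Section 7 covers the version without this projection.

### What is new

The main contribution is the proof. It also gives every $s<1/2$, an explicit rate, all integers $N$, and rougher potentials. There are three simplifications.

* **The potential is a perturbation.** Let $W=V-\int V$. The roughness of $W\phi$ is the reason [L] abandons this approach. However, for each Fourier mode of $W$, each time frequency of $S(-t)WS(t)\phi$ involves $\hat\phi$ only along one line, and the restriction of $\hat\phi$ to a line belongs to $H^{1/2-}$.
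* **The main estimate does not involve time.** We show that the time frequencies of the nonlinearity form a sequence in $\ell^q(\mathbb Z;H^s)$. Time regularity then enters once, through a lemma on ODEs.
* **One inequality covers all nondiagonal cubic interactions.** Its probabilistic part needs only the trivial fact that a line or circle has $O(M)$ lattice points in a disc of radius $M$.

Several ideas are borrowed, and are proved here in the form needed. The gauge, the first-order expansion, the circle count and the invariant measure argument are Bourgain's [B93, B94, B96]. We arrange the last of these in the spirit of Hairer and Matetski [HM], and use Nelson's estimate [N]. Step 1 of Lemma 1 is a case of the random tensor estimate [DNY], proved by decoupling as in [K, BLNH]. The reduction to polynomially many tensors in Step 3 also appears in [DNY, OW].

### Results quoted

We use the fact that an integer $n\ge1$ has $O_\varepsilon(n^\varepsilon)$ representations as a sum of two squares, and four general tools.

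**(Q1) Gaussian matrix series** ([T, Theorem 1.5], after integrating the tail). For finitely many $d_1\times d_2$ matrices $B_k$, independent standard real or complex Gaussians $g_k$, and $1\le p<\infty$,
$$\Big(\mathbb E\big\|\sum g_kB_k\big\|^p\Big)^{1/p}\lesssim_p(d_1+d_2)^{1/p}\max\Big(\big\|\sum B_kB_k^*\big\|,\big\|\sum B_k^*B_k\big\|\Big)^{1/2}.$$

**(Q2) Integration in time** [GTV, Lemma 2.1]. Let $0\le b'<1/2<b\le1-b'$. For intervals $J\ni t_0$ of bounded length, with restriction norms,
$$\Big\|\int_{t_0}^tf\Big\|_{H^b(J)}\lesssim|J|^{1-b-b'}\|f\|_{H^{-b'}(J)}.$$

**(Q3) Gaussian polynomials** [J, Chapters 3 and 5]. We use Wick's formula for the covariance of Wick products. We also use hypercontractivity: $\|Z\|_{L^p}\le p^2\|Z\|_{L^2}$ for $p\ge2$ and Gaussian polynomials $Z$ of degree at most $4$.

**(Q4) Feldman–Hájek** [Bo, Chapter 6]. Centred Gaussian measures with covariances $A_0^{-1}$ and $A^{-1}$ are equivalent if $A_0^{-1/2}AA_0^{-1/2}$ is boundedly invertible and differs from the identity by a Hilbert–Schmidt operator.

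## 2. Reduction to an ODE

**The constants $c_N$.** Let $A_0=1-\Delta$. The operator $A^{-1}A_0=1+A^{-1}(1-V)$ is bounded. So for $N'>N$ and $P=P_{N'}-P_N$,
$$\mathbb E|c_{N'}-c_N|^2=\|PA^{-1}P\|_{HS}^2\lesssim\|A_0^{-1}P\|_{HS}^2\lesssim N^{-2}.$$
Thus $c_N$ has an $L^2$ limit $c$, and $\mathbb E\sum_NN^{1/2}|c_N-c|^2<\infty$. This proves part 1, with
$$c_N-c=O(N^{-1/4})\quad\text{almost surely.} \tag{2.1}$$

**Change of measure.** The quadratic forms of $A$ and $A_0$ are equivalent, and
$$\|A_0^{-1/2}(V-1)A_0^{-1/2}\|_{HS}^2=\sum_{n,n'}\frac{|\widehat{(V-1)}(n-n')|^2}{\langle n\rangle^2\langle n'\rangle^2}\lesssim\|V-1\|_0^2.$$
By (Q4), the law of $\phi$ has the same null sets as the measure $\mu$ under which
$$\hat\phi(n)=g_n/\langle n\rangle,\qquad n\in\mathbb Z^2.$$
In particular, almost surely $\phi\in H^{-\varepsilon}$ for all $\varepsilon>0$, and $\phi\notin L^2$.

Sections 3 and 5 use $\mu$. The letter $K$ denotes a random variable $K(\phi)\ge1$ with all $\mu$-moments finite, which may change from line to line. For example, $\mathbb E\sum_n\langle n\rangle^{-\varepsilon p}|g_n|^p<\infty$ for large $p$, so for each $\varepsilon>0$,
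$$|\hat\phi(n)|\le K\langle n\rangle^{-1+\varepsilon}\quad\text{for all }n. \tag{2.2}$$

**The gauge.** Let $V_0=\int V$, $W=V-V_0$ and $\mathcal N(v)=(|v|^2-2\|v\|_0^2)v$. Write $u^N=e^{i(V_0+2c_N)t}v_N$. Since $\|u^N\|_0^2=a_N+c_N$, equation (1.3) becomes
$$\partial_tv_N=iP_N\big(-\Delta v_N+Wv_N+\mathcal N(v_N)\big),\qquad v_N(0)=\phi_N. \tag{2.3}$$

**Time frequencies.** For $m\in\mathbb Z$, let $\Gamma_m$ be the set of $(n_0,n_1,n_2,n_3)\in(\mathbb Z^2)^4$ with
$$n_0=n_1-n_2+n_3,\qquad n_2\ne n_1,n_3,\qquad \Omega:=|n_1|^2-|n_2|^2+|n_3|^2-|n_0|^2=m.$$
Let $\mathbf 1_Ef$ denote the Fourier projection of $f$ to $E$. For $k\neq0$, let $\ell(k,m)$ be the line $\{n:|n|^2-|n+k|^2=m\}$. On trigonometric polynomials define
$$\Lambda_m(f_1,f_2,f_3)=\sum_{\Gamma_m}\hat f_1(n_1)\overline{\hat f_2(n_2)}\hat f_3(n_3)e^{in_0\cdot x},\qquad D(f)=\sum_n|\hat f(n)|^2\hat f(n)e^{in\cdot x},$$
$$\mathcal N_m(f)=\Lambda_m(f,f,f)-\delta_{m0}D(f),\qquad W_mf=\sum_{k\ne0}\hat W(k)e^{ik\cdot x}\,\mathbf 1_{\ell(k,m)}f.$$
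Then
$$S(-t)\mathcal N(S(t)f)=\sum_me^{imt}\mathcal N_m(f),\qquad S(-t)WS(t)f=\sum_me^{imt}W_mf.$$
Put $\mathbf N=(\mathcal N_m)_m$, $\mathbf W=(W_m)_m$ and $\mathbf F=(F_m)_m=\mathbf W+\mathbf N$. With $v_N=S(t)(\phi_N+w_N)$, equation (2.3) reads
$$\dot w_N=iP_N\sum_me^{imt}F_m(\phi_N+w_N),\qquad w_N(0)=0. \tag{2.4}$$

## 3. The time-independent estimate

### Counting

Fix $m$, dyadic numbers $M_1,M_2,M_3\ge1$ and centres $z_1,z_2,z_3\in\mathbb Z^2$. Put $L=\max M_j$. Let $\Gamma$ be the part of $\Gamma_m$ where $|n_j-z_j|\le M_j$ for $j=1,2,3$.

Any three entries of a quadruple in $\Gamma$ determine the fourth. Also $\Omega=-2h\cdot h'$, where
$$h=n_1-n_2=n_0-n_3\ne0,\qquad h'=n_3-n_2=n_0-n_1\ne0.$$
Fixing $(n_1,n_3)$ or $(n_0,n_2)$ fixes the sum of the other two entries and the distance between them. They therefore lie on a circle centred in $\frac12\mathbb Z^2$. Fixing any other pair fixes one of $h,h'$ and confines the other to a line. Hence, for $j=1,2,3$,
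$$\text{two given entries other than }n_j\text{ have }O(M_j)\text{ completions in }\Gamma. \tag{3.1}$$

For $I\subset\{0,1,2,3\}$, view the indicator of $\Gamma$ as a matrix with rows $(n_j)_{j\in I}$ and columns $(n_j)_{j\notin I}$. Let $\|\Gamma\|_I$ be its operator norm. By Schur's test, $\|\Gamma\|_I^2$ is at most the largest row sum times the largest column sum.

Suppose one of the circles above has three lattice points in a disc of radius $L$. They form a triangle with sides at most $2L$ and area at least $1/2$, so the circle has radius at most $4L^3$. The bound for sums of two squares then shows that it has $O_\varepsilon(L^\varepsilon)$ lattice points. Thus
$$\|\Gamma\|_{\{1,3\}}\lesssim_\varepsilon L^\varepsilon. \tag{3.2}$$

### The trilinear bound

Let $E_1=\{|n|\le1\}$ and $E_M=\{M/2<|n|\le M\}$ for $M=2,4,\dots$.

**Lemma 1.** *For each $\varepsilon>0$ there is a $K$ such that the following holds simultaneously for all $m\in\mathbb Z$, $N\le\infty$, $R\subset\{1,2,3\}$ and dyadic $M_1,M_2,M_3$. For $j\in R$ let $f_j=\mathbf 1_{E_{M_j}}\phi_N$. For $j\notin R$ let $f_j$ be any function with $\|f_j\|_0\le1$ and Fourier support in a disc of radius $M_j$ centred at a lattice point. Put $L=\max M_j$ and $\Pi=\prod_{j\notin R}M_j$. Then:*

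(a) $\|\Lambda_m(f_1,f_2,f_3)\|_0\le KL^\varepsilon$;

(b) $\|\Lambda_m(f_1,f_2,f_3)\|_0\le KL^\varepsilon(\Pi^{3/4}/L)^{1/2}$ *if $M_j=L$ for some $j\in R$.*

*Proof.* Use the set $\Gamma$ above, with $z_j=0$ for $j\in R$. By duality,
$$\|\Lambda_m(f_1,f_2,f_3)\|_0\le\|\Gamma\|_{\{1,3\}}\prod_j\|f_j\|_0.$$
So (a) follows from (3.2) and (2.2). By (a), we may assume $\Pi^{3/4}\le L$ in proving (b).

Let $H$ be the random matrix with rows $n_0$, columns $(n_j)_{j\notin R}$, and entries
$$\sum_{(n_j)_{j\in R}}1_\Gamma\prod_{j\in R}\hat f_j(n_j),$$
where a factor with $j=2$ is conjugated, here and in Step 1. Then $\|\Lambda_m(f_1,f_2,f_3)\|_0\le\|H\|$.

*Step 1: one matrix.* We claim that
$$(\mathbb E\|H\|^p)^{1/p}\lesssim_pL^{24/p}\prod_{j\in R}M_j^{-1}\max_{0\in I\subset R\cup\{0\}}\|\Gamma\|_I. \tag{3.3}$$
Realise $g$ as $(g^1+g^2+g^3)/\sqrt3$ with independent copies $g^j$. The family $r^j=g^j-g/\sqrt3$ is centred Gaussian and independent of $g$. Circular symmetry gives $\mathbb E\,r^1_{n_1}r^3_{n_3}=0$. On $\Gamma$ we also have $\mathbb E\,r^j_{n_j}\overline{r^2_{n_2}}=0$ for $j=1,3$, because $n_j\ne n_2$. Hence, on $\Gamma$,
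$$\mathbb E\Big[\prod_{j\in R}g^j_{n_j}\,\Big|\,g\Big]=3^{-|R|/2}\prod_{j\in R}g_{n_j}.$$
By Jensen's inequality, we may therefore replace $g$ by $g^j$ in the $j$th factor of $H$, at the cost of a constant.

Now apply (Q1) to each $g^j$ in turn, conditionally on the others. The quantities $\|\sum B_kB_k^*\|^{1/2}$ and $\|\sum B_k^*B_k\|^{1/2}$ are the norms of the matrices obtained by adjoining $k=n_j$ to the column indices and to the row indices, respectively. There are at most three steps, all dimensions are $O(L^8)$, and the weights $\langle n_j\rangle^{-1}$ are at most $2/M_j$. This gives (3.3).

*Step 2: counting.* Write $\{1,2,3\}=\{j,k,l\}$ with $j\in R$ and $M_j=L$. The first row of the table below uses $\|\Gamma\|_I^2\le\#\Gamma$, and the other rows use Schur's test. In each count, choose $n_k$ freely if fewer than two entries are known (and also $n_l$ in the first row), and then apply (3.1).

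| $R$ | $I$ | bound for $\Vert\Gamma\Vert_I^2$, up to a constant |
|---|---|---|
| $\{j,k,l\}$ | any | $LM_k^2M_l^2$ |
| $\{j,k\}$ | $\{0\}$ or $\{0,j,k\}$ | $LM_k^2$ |
| $\{j,k\}$ | $\{0,j\}$ or $\{0,k\}$ | $LM_k$ |
| $\{j\}$, with $M_k\le M_l$ | $\{0\}$ | $M_k^2M_l\le\Pi^{3/2}\le L\Pi^{3/4}$ |
| $\{j\}$, with $M_k\le M_l$ | $\{0,j\}$ | $LM_k\le L\Pi^{3/4}$ |

Each bound is at most $(\Pi^{3/4}/L)\prod_{i\in R}M_i^2$. So the right side of (3.3) is $O(L^{24/p}(\Pi^{3/4}/L)^{1/2})$.

*Step 3: all matrices at once.* Fix $R$ and the $M_j$, and let $m$, $N$ and the centres vary. Write $n_j=z_j+x_j$, so that $x=(x_1,x_2,x_3)$ ranges over a fixed set of $O(L^6)$ points. Up to relabelling of rows and columns, $H$ is determined by $\min(N,L)$ and by the set of $x$ corresponding to $\Gamma$.

The conditions $n_2\ne n_1,n_3$ forbid one value of $x_2-x_1$ and one value of $x_2-x_3$. On our fixed set this gives $O(L^4)$ possibilities. Since $\Omega$ is a quadratic form in $(n_1,n_2,n_3)$, the condition $\Omega(z+x)=m$ says that $(x,\Omega(x))$ lies on a hyperplane of $\mathbb R^7$. A hyperplane section of a finite subset of $\mathbb R^7$ is cut out by its own affine span, so it is determined by at most seven of its points. This gives $O(L^{42})$ possibilities.

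There are thus only $O(L^{47})$ distinct random variables $\|H\|$. Their maximum has $L^p$ norm $O_p(L^{71/p}(\Pi^{3/4}/L)^{1/2})$. Divide this maximum by $L^\varepsilon(\Pi^{3/4}/L)^{1/2}$ and sum over $R$ and the dyadic $M_j$. The sum converges in $L^p$ for every $p>71/\varepsilon$, and provides $K$. ∎

### Summation

Let $2<q<\infty$. A *field* on $H^s$ is a map $G=(G_m)_m:H^s\to\ell^q(\mathbb Z;H^s)$ that is a finite sum of terms $B(w,\dots,w)$. Each $B$ is required to be bounded, to have between zero and three arguments, and to be linear or conjugate-linear in each. Let $\|G\|$ be the infimum of $\sum\|B\|$ over such representations.

**Proposition 2.** *Let $s,\alpha$ be as in the Theorem, and let $q\ge24/\alpha$. The maps $w\mapsto\mathbf W(\phi_N+w)$ and $w\mapsto\mathbf N(\phi_N+w)$ extend to fields of norm at most $K$, uniformly in $N$. As $N\to\infty$ they converge in norm, with error at most $KN^{-\alpha}$.*

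We denote the limits by $\mathbf W(\phi+w)$ and $\mathbf N(\phi+w)$.

*Proof.* Put $\varepsilon=\alpha/4$ and $\beta=s+2\alpha=\min(4s/3,1/2)$.

*The potential.* For fixed $k\ne0$ the lines $\ell(k,m)$ are disjoint. By (1.1),
$$\|\mathbf Wf\|_{\ell^qH^s}\lesssim\sup_{k\ne0}\Big(\sum_m\|\mathbf 1_{\ell(k,m)}f\|_s^q\Big)^{1/q}\le\|f\|_s.$$
This handles $\mathbf Ww$. For $f=\mathbf 1_{E_M}\phi_N$ we estimate the middle expression directly. Each line has $O(M)$ points in $E_M$, and $O(M^2)$ of the lines meet $E_M$. So (2.2) gives the bound $KM^{s-1/2+\varepsilon+2/q}\le KM^{-\alpha}$. Sum over dyadic $M$. The terms with $M\le N$ are the same for $\phi_N$ and $\phi$, which gives the rate.

*The diagonal term.* We have $|\hat\phi(n)|\le K\langle n\rangle^{-3/4}$ and $\sum\langle n\rangle^{2s-3}<\infty$. So each term in the expansion of $D(\phi_N+w)$ is bounded on $H^s$. A factor $\hat\phi-\hat\phi_N$, estimated in $\ell^\infty$, gains $N^{-3/4}$.

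*The main term.* We must bound $(\Lambda_m(f_1,f_2,f_3))_m$ when $f_j=\phi_N$ for $j\in R$ and $f_j\in H^s$ for $j\notin R$. Decompose each $f_j$ into shells $E_{N_j}$. Group the triples of shells by the scale
$$L=\max\big(\operatorname{median}(N_1,N_2,N_3),\ \max_{j\in R}N_j\big).$$
At scale $L$ we form pieces of two kinds.

* Each triple with all $N_j\le L$ is one piece. Put $M_j=N_j$.
* In any other triple, exactly one $N_i$ exceeds $L$, and $i\notin R$. Fix $i$ and the other two shells, and sum over $N_i>L$. Cut the resulting input $(1-P_L)f_i$ along a grid of squares $Q$ of side $L$. Each square gives one piece. Put $M_i=L$, and $M_j=N_j$ for $j\ne i$.

In both cases $\max M_j=L$. Either $M_j=L$ for some $j\in R$, or two indices outside $R$ have $M_j=L$, in which case $\Pi\ge L^2$. So Lemma 1 always bounds the $L^2$ operator norm of a piece by
$$KL^\varepsilon\min(1,\Pi^{3/4}/L)^{1/2}\le KL^\varepsilon(\Pi^{3/4}/L)^\beta\le KL^{\varepsilon-\beta}\Pi^s.$$

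Passing from $L^2$ norms to $H^s$ norms multiplies this by $O((L/\Pi)^s)$. For the first kind of piece, this is because $|n_0|\le3L$. For the second kind, $\langle n_i\rangle$ is constant up to a bounded factor on the piece and $\langle n_0\rangle\lesssim\langle n_i\rangle$, so these two weights cancel. Only $O(L^6)$ values of $m$ contribute to a piece. Its norm as a map into $\ell^qH^s$ is therefore at most
$$KL^{\varepsilon-2\alpha+6/q}\le KL^{-3\alpha/2}.$$

The output from a square $Q$ has frequencies within $2L$ of $Q$, or of $-Q$ if $i=2$. These sets have bounded overlap. Since $q\ge2$, Minkowski's inequality lets us sum over $Q$ in $\ell^2$, at the cost of a constant.

There are $O(\log^3 2L)$ choices of shells, so scale $L$ contributes at most $KL^{-\alpha}$. When $L\le N$, this contribution is the same for $\phi_N$ and $\phi$. Summing over dyadic $L$ gives both the bound and the rate. ∎

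## 4. ODEs driven by a field

This section is deterministic. Put
$$\theta=\frac1{4q},\qquad b=\frac12+\theta,\qquad b'=\frac12-2\theta,\qquad X(J)=H^b(J;H^s),\qquad Y(J)=H^{-b'}(J;H^s).$$
Then $X(J)\subset C(J;H^s)$. By (Q2), integration maps $Y(J)$ to $X(J)$ with norm $O(|J|^\theta)$. All constants are uniform over intervals of bounded length. For a field $G$, write
$$G[w](t)=\sum_me^{imt}G_m(w(t)).$$

**Lemma 3.** *For $w,\tilde w\in X=X(J)$ this series converges in $Y=Y(J)$, and*
$$\|G[w]\|_Y\lesssim\|G\|(1+\|w\|_X)^3,$$
$$\|G[w]-G[\tilde w]\|_Y\lesssim\|G\|(1+\|w\|_X+\|\tilde w\|_X)^2\|w-\tilde w\|_X.$$

*Proof.* It suffices to prove the multilinear bound for one term $B$, with arguments $w_1,\dots,w_k$ extended to $\mathbb R$. Let $\chi$ be a smooth cutoff equal to $1$ on $J$. Let $f_m(\xi)$ be the Fourier transform in time of $\chi B_m(w_1,\dots,w_k)$.

By Fourier inversion, $\|(f_m(\xi))_m\|_{\ell^qH^s}$ is at most $C\|B\|$ times the convolution of $|\mathcal F_t\chi|$ with the functions $\|\mathcal F_tw_j(\pm\xi)\|_s$. Since $b>1/2$, the space $L^2(\langle\xi\rangle^{2b}d\xi)$ is a convolution algebra. Hence
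$$\int\langle\xi\rangle^{2b}\|(f_m(\xi))_m\|_{\ell^qH^s}^2\,d\xi\lesssim\|B\|^2\prod_j\|w_j\|_X^2. \tag{4.1}$$
Apply Cauchy–Schwarz in $m$, using $\sum_m\langle\xi-m\rangle^{-2b}\lesssim1$, and shift $\xi$. This gives
$$\int\langle\xi\rangle^{-2b'}\Big\|\sum_mf_m(\xi-m)\Big\|_s^2d\xi\lesssim\int\langle\xi\rangle^{2b}\sum_m\langle\xi+m\rangle^{-2b'}\|f_m(\xi)\|_s^2\,d\xi.$$
Since $2b'\cdot\frac q{q-2}=\frac{q-1}{q-2}>1$, Hölder's inequality in $m$ bounds this by (4.1). The same estimate for the tails in $m$, with dominated convergence, shows that the series converges. ∎

**Lemma 4.** *Let $\lambda\ge1$ and $\|G\|\le\lambda$. Consider solutions of $\dot w=G[w]$ that lie locally in $X$.*

(a) *A solution is determined by $w(t_0)$. If $\|w(t_0)\|_s\le\lambda$, a solution exists and satisfies $\|w(t)-w(t_0)\|_s\le1$ for $|t-t_0|\le C^{-1}\lambda^{-4/\theta}$. So solutions continue as long as they stay bounded in $H^s$. If $G$ is affine, they are global.*

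(b) *Let $J\ni0$ be compact, and let $w\in X(J)$ be any function with $w(0)=0$. Define its residual by $r=w-\int_0^tG[w]$. There is $C=C(\lambda,J,\|w\|_{X(J)})$ such that, if $\|r\|_{X(J)}\le1/C$, then the solution $\tilde w$ with $\tilde w(0)=0$ exists on $J$ and*
$$\sup_J\|\tilde w-w\|_s\le C\|r\|_{X(J)}.$$

*Proof.* (a) By Lemma 3 and (Q2), the map $w\mapsto w(t_0)+\int_{t_0}^tG[w]$ is a contraction on a small fixed ball about $w(t_0)$ in $X(J)$ once $|J|^\theta\lambda^4$ is small. The Lipschitz bound also shows that two solutions agreeing at one time agree nearby, which gives uniqueness. For affine $G$ the Lipschitz constant, and hence the time step, does not depend on the data.

(b) On a subinterval $J'\ni t_0$, the difference $e=\tilde w-w$ must solve
$$e=e(t_0)+r(t_0)-r+\int_{t_0}^t\big(G[w+e]-G[w]\big).$$
The last term vanishes at $e=0$. It is $\frac12$-Lipschitz on the unit ball of $X(J')$ when $|J'|$ is small in terms of $\lambda$ and $\|w\|_{X(J)}$. So if $\|e(t_0)\|_s+\|r\|_{X(J)}$ is small, there is a solution with
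$$\|e\|_{X(J')}\lesssim\|e(t_0)\|_s+\|r\|_{X(J)}.$$
Start from $e(0)=0$ and iterate over a fixed finite cover of $J$ by overlapping subintervals. ∎

## 5. An a priori bound

**Lemma 5.** *Let $0<s<1/2$. For $\mu$-almost every $\phi$ and every $T$, the solutions of (2.4) satisfy*
$$\liminf_{N\to\infty}\ \sup_{|t|\le T}\|w_N(t)\|_s<\infty.$$

*Proof. The invariant measure.* Let $\sigma_N=\sum_{|n|\le N}\langle n\rangle^{-2}\lesssim\log2N$, and put
$$\mathcal R_N=\int_{\mathbb T^2}\Big(W|\phi_N|^2+\tfrac12|\phi_N|^4-2\sigma_N|\phi_N|^2+\sigma_N^2\Big).$$
The flow $\Psi_N$ of (2.3) on $P_NL^2$ conserves $\|v\|_0$. It is Hamiltonian, with energy $\int(|\nabla v|^2+W|v|^2+\frac12|v|^4)-\|v\|_0^4$. By Liouville's theorem it preserves $\rho_N=e^{-\mathcal R_N}\mu_N$, where $\mu_N\propto e^{-\|v\|_1^2}dv$ is the law of $\phi_N$ under $\mu$.

*Nelson's estimate.* We claim that
$$\sup_N\big(\|\mathcal R_N\|_{L^2(\mu)}+\|e^{-\mathcal R_N}\|_{L^2(\mu)}\big)<\infty. \tag{5.1}$$
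The last three terms in $\mathcal R_N$ form half of the Wick power $:\!|\phi_N|^4\!:$, and $\int W=0$. For $M\le N$, Wick's formula therefore gives
$$\|\mathcal R_N-\mathcal R_M\|_{L^2}^2\lesssim\sum_{|n|>M,\ n'}\frac{|\hat W(n-n')|^2}{\langle n\rangle^2\langle n'\rangle^2}+\sum_{\substack{n_0=n_1-n_2+n_3\\|n_0|>M}}\ \prod_{j=0}^3\langle n_j\rangle^{-2}\lesssim M^{-1/2}.$$
Here we used Cauchy–Schwarz for the first sum, and Young's inequality with four $\ell^{4/3}$ norms for the second. Taking $M=1$ bounds $\|\mathcal R_N\|_{L^2}$.

Completing the square gives $\mathcal R_M\ge-C\log^22M$. By (Q3) and Chebyshev's inequality, with $p$ a small multiple of $M^{1/8}$,
$$\mu\big(\mathcal R_N<-C\log^22M-1\big)\le\mu\big(|\mathcal R_N-\mathcal R_M|>1\big)\lesssim e^{-M^{1/8}/C'}.$$
For $M>N$ the event on the left is empty. Since $\sum_Me^{2C\log^2(2M+2)-M^{1/8}/C'}<\infty$, (5.1) follows.

*Iteration.* Fix $T$ and an integer $k\ge2$, and put $\tau=T/k$. Define
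$$\mathcal B=\Big\{f\in P_NL^2:\ \sup_{|t|\le\tau}\|\Psi_N(t)f-S(t)f\|_s>1\Big\}.$$
Note that $\|\Psi_N(t)\phi_N-S(t)\phi_N\|_s=\|w_N(t)\|_s$. By Proposition 2 and Lemma 4(a), $\phi_N\in\mathcal B$ forces $K\gtrsim\tau^{-\theta/4}$. As $K$ has all moments, $\mu_N(\mathcal B)\lesssim\tau^4$. Cauchy–Schwarz and (5.1) then give $\rho_N(\mathcal B)\lesssim\tau^2$, uniformly in $N$.

Let $\mathcal E$ be the event $\sup_{|t|\le T}\|w_N(t)\|_s>k$. Suppose that $\Psi_N(j\tau)\phi_N\notin\mathcal B$ for all $|j|<k$. Since $S(t)$ is an isometry of $H^s$, telescoping shows that $\mathcal E$ does not occur. By invariance, $\rho_N(\mathcal E)\le2k\rho_N(\mathcal B)\lesssim_T1/k$. Therefore
$$\mu(\mathcal E)\le\mu\big(\mathcal R_N>\tfrac12\log k\big)+k^{1/2}\rho_N(\mathcal E)\lesssim_T\frac1{\log k},$$
uniformly in $N$. By Fatou's lemma, the $\liminf$ in the statement exceeds $k$ with probability $O_T(1/\log k)$. Let $k\to\infty$, and let $T$ run through the integers. ∎

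## 6. Proof of the Theorem

Part 1 was proved in Section 2. Let $s'=s+\alpha<1/2$. Choose $q$ large enough for Proposition 2 at both $s$ and $s'$; this fixes $b$. Fix $\phi$ for which the almost sure statements of Sections 2, 3 and 5 hold at both regularities. Constants may now depend on $\phi$ and on the time interval.

**Step 1: the limiting ODE.** Let $G^N(w)=iP_N\mathbf F(\phi_N+w)$ for $N\le\infty$. These fields are uniformly bounded, and (2.4) says that $\dot w_N=G^N[w_N]$. Let $w$ be the maximal solution of
$$\dot w=G^\infty[w],\qquad w(0)=0,$$
at regularity $s'$. On a compact interval $J\ni0$ of existence, its residual for $G^N$ is
$$w-\int_0^tG^N[w]=(1-P_N)w+iP_N\int_0^t\big(\mathbf F[\phi+w]-\mathbf F[\phi_N+w]\big). \tag{6.1}$$
By Proposition 2 and Lemma 3, this tends to $0$ in $H^b(J;H^{s'})$. Lemma 4(b) gives $w_N\to w$ in $C(J;H^{s'})$. Lemma 5 then bounds $\|w(t)\|_{s'}$ on every bounded part of the interval of existence. So $w$ is global, by Lemma 4(a).

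At regularity $s$, the residual (6.1) is $O(N^{-\alpha})$, because $1-P_N$ has norm at most $N^{-\alpha}$ from $H^{s'}$ to $H^s$. Lemma 4(b) now gives
$$\sup_{|t|\le T}\|w_N-w\|_s=O(N^{-\alpha}). \tag{6.2}$$

**Step 2: the linear flow and the rate.** For $N\le\infty$, let $y_N$ solve the affine equation $\dot y_N=i\mathbf W[\phi_N+y_N]$ with $y_N(0)=0$. By Proposition 2 and Lemma 4, these solutions are global, and $y_N-y_\infty=O(N^{-\alpha})$ in $C([-T,T];H^s)$. Moreover,
$$e^{itA}\phi_N=e^{iV_0t}S(t)(\phi_N+y_N).$$
For finite $N$, both sides solve $\partial_tu=iAu$ in $C_tL^2$ with the same data. The case $N=\infty$ follows by taking limits in $H^{-1}$, where $e^{itA}$ is bounded.

Define $u=e^{i(V_0+2c)t}S(t)(\phi+w)$. Then
$$U^N=e^{i(V_0+2c_N)t}S(t)(w_N-y_N),\qquad U=e^{i(V_0+2c)t}S(t)(w-y_\infty).$$
Hence $U\in X^{s,b}(J)$ for all compact $J$. Part 3 follows from (2.1), (6.2) and the rate for $y_N$.

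**Step 3: the equation and uniqueness.** By Step 2, the functions in the class of part 2 with initial value $\phi$ are exactly
$$\tilde u=e^{i(V_0+2c)t}S(t)(\phi+\tilde w),\qquad\tilde w\in X(J),\quad\tilde w(0)=0.$$
For $N\le\infty$ and $f\in H^s$, put $\nu_N(f)=2\operatorname{Re}\langle\phi_N,f\rangle+\|f\|_0^2$. This makes sense because $\phi\in H^{-s}$. Then
$$(|P_N\tilde u|^2-2a_N)P_N\tilde u=\mathcal N(P_N\tilde u)+2\big(c_N+\nu_N(P_N\tilde w)\big)P_N\tilde u.$$
We have $P_N\tilde w\to\tilde w$ in $X(J)$. By Proposition 2 and Lemma 3, $\mathbf N[\phi_N+P_N\tilde w]\to\mathbf N[\phi+\tilde w]$ in $Y(J)$, and likewise for $\mathbf W$. Also $\nu_N(P_N\tilde w)$ converges uniformly to the continuous function $\nu(t)=\nu_\infty(\tilde w(t))$. So $:\!|\tilde u|^2\tilde u\!:$ exists, and (1.2) for $\tilde u$ is equivalent to
$$\partial_t\tilde w=G^\infty[\tilde w]+2i\nu(t)(\phi+\tilde w). \tag{6.3}$$

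Mass conservation gives $\nu_N(w_N)=0$, so $\nu_\infty(w)=0$ by (6.2). Thus $w$ satisfies (6.3), and $u$ solves (1.2).

Conversely, suppose $\tilde w$ satisfies (6.3). Integrate the equation against a test function $\psi(t)$ supported inside $J$. Every term except $2i(\int\psi\nu)\phi$ lies in $H^s$. Since $\phi\notin L^2$, we get $\int\psi\nu=0$ for every $\psi$, so $\nu=0$. Lemma 4(a) now gives $\tilde w=w$. This proves part 2. ∎

## 7. The truncation with an unprojected potential

Suppose that $P_NA$ in (1.3) is replaced by $A$, as in the display in [L]. Solutions then need not stay in $P_NL^2$ or conserve mass. We show that, almost surely, they exist on $[-T,T]$ for all large $N$ and satisfy part 3 for those $N$, with the same $U$ and smaller positive exponents.

Work at $s=2/5$, so that $H^s\subset L^3$, with the corresponding $\alpha$ and $s'$. Substitute
$$u^N=e^{i(V_0+2c_N)t+i\vartheta_N(t)}S(t)(\phi_N+\tilde w_N),\qquad\vartheta_N=2\int_0^t\nu_N(\tilde w_N).$$
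The equation becomes $\partial_t\tilde w_N=\tilde G^N[\tilde w_N]$, where
$$\tilde G^N_m(f)=G_m^N(f)+i(1-P_N)\Big(W_m(\phi_N+f)-2\delta_{m0}\big(c_N+\nu_N(f)\big)f\Big).$$
The expression in large parentheses is a field bounded uniformly in $N$, on both $H^s$ and $H^{s'}$. So at regularity $s$, the residual of $w$ for $\tilde G^N$ differs from (6.1) by $O(N^{-\alpha})$. By Lemma 4(b), $\tilde w_N$ exists on $[-T,T]$ for large $N$, and $\tilde w_N-w=O(N^{-\alpha})$ in $C([-T,T];H^s)$.

Since $\nu_\infty(w)=0$ and $\|\phi-\phi_N\|_{-s}=O(N^{-\alpha})$, it follows that $\vartheta_N=O(N^{-\alpha})$. Finally, $\|\phi_N\|_{\alpha/4}=O(N^{\alpha/2})$. Removing the phase $e^{i\vartheta_N}$ therefore changes $u^N$ by $O(N^{-\alpha/2})$ in $H^{\alpha/4}$. As in Step 2, we conclude that
$$\sup_{|t|\le T}\|U^N-U\|_{\alpha/4}=O(N^{-\alpha/2}).$$
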